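# Class functions on compact quantum groups: the optimal quasi-split exponent and a sharp dichotomy for $U_F^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krajczok and Wasilewski proved that the von Neumann algebra of class functions is quasi-split in $L^\infty(\mathbb G)$ when $\sum_\alpha(\dim\alpha/\dim_q\alpha)^{1/2}<\infty$, and used this to show that it is often not maximal abelian. We obtain both conclusions with exponent $1$ in place of $1/2$, and show that $1$ is the optimal exponent for quasi-splitness. We also determine the relative commutant for every free unitary quantum group $U_F^+$. The inclusion is split when an explicit series is at most $1$, and irreducible otherwise.

## 1. Introduction

Let $\mathbb G$ be a compact quantum group. Let $M=L^\infty(\mathbb G)$ act on $\mathcal H=L^2(\mathbb G)$, and put
$$
\mathscr C=\{\chi_\alpha:\alpha\in\operatorname{Irr}\mathbb G\}'',\qquad P=\mathscr C'\cap M,\qquad r_\alpha=\frac{\dim\alpha}{\dim_q\alpha}\in(0,1].
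$$
The inclusion $\mathscr C\subseteq M$ is:

- *quasi-split* if $a\otimes b\mapsto ab$ extends to a normal representation of $\mathscr C\,\bar\otimes\,M'$ on $\mathcal H$;
- *split* if there is an intermediate type I factor;
- *irreducible* if $P=\mathbb C1$.

### Previous results

For $O_N^+$ with $N\ge3$, Freslon and Vergnioux [FV] proved that $\mathscr C$ is maximal abelian (a MASA). In the non-Kac setting, Krajczok and Wasilewski [KW] proved the following, using modular nuclearity as in [BM].

1. If $\sum_\alpha r_\alpha^{1/2}<\infty$, the inclusion is quasi-split [KW, Theorem 2.7].
2. If $\mathbb G$ is non-trivial, the inclusion is quasi-split, and $r_\alpha<1$ for all non-trivial $\alpha$, then $\mathscr C$ is not a MASA [KW, Theorem 3.4].
3. For $U_F^+$, write the dimension and quantum dimension of the fundamental representation as $N=q_c+q_c^{-1}$ and $d=q+q^{-1}$, with $0<q\le q_c\le1$. The inclusion is quasi-split and $P\not\subseteq\mathscr C$ if $N=2$ and $q<0.0861$, or if $N\ge3$ and $q/q_c<0.2306\ldots$ [KW, §4.4].

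Krajczok and Sołtan [KS] later proved that $M$ never has an infinite-dimensional type I factor as a direct summand. This gives another route from quasi-splitness to failure of the MASA property. I know of no improvement of the criterion in (1) or the range in (3), and of no determination of $P$ for the remaining $U_F^+$.

### New results

Let $\rho_\alpha$ be the positive Woronowicz matrix of $\alpha$, normalised by $\operatorname{Tr}\rho_\alpha=\operatorname{Tr}\rho_\alpha^{-1}=\dim_q\alpha$.

**Theorem A.** *Suppose that $\sum_\alpha r_\alpha<\infty$, or merely that*
$$
\sum_{\alpha\in\operatorname{Irr}\mathbb G}\frac{\operatorname{Tr}\min(\rho_\alpha,\rho_\alpha^{-1})}{\dim_q\alpha}<\infty. \tag{1.1}
$$

*(a) The inclusion $\mathscr C\subseteq M$ is quasi-split.*

*(b) If $\operatorname{Irr}\mathbb G$ is infinite, then $P\not\subseteq\mathscr C$. In particular, $\mathscr C$ is not a MASA.*

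Define $D_0(t)=1$, $D_1(t)=t$ and $D_{n+1}(t)=tD_n(t)-D_{n-1}(t)$, so that $D_n(q+q^{-1})=[n+1]_q$.

**Theorem B.** *Let $\mathbb G=U_F^+$, where $F\in GL_N(\mathbb C)$ and $N\ge2$. Put*
$$
d=\sqrt{\operatorname{Tr}(F^*F)\operatorname{Tr}((F^*F)^{-1})},\qquad S=\sum_{n\ge1}\frac{D_n(N)}{D_n(d)}\in(0,\infty].
$$

*(a) If $S\le1$, the inclusion is quasi-split and split, and $P\cong L(\mathbb F_2)\,\bar\otimes\,L^\infty(U_F^+)$.*

*(b) If $S>1$, then $P=\mathbb C1$ and the inclusion is not quasi-split.*

The condition $S\le1$ means $d\ge d_*(N)$ for a threshold $d_*(N)\in[2N-2,2N]$; see §7. For large $N$, result (3) requires roughly $d>4.34N$. For $N=2$, the exact condition is $q\le q_*$, where numerically $q_*\approx0.310$. The critical case $S=1$ is split even though $\sum_\alpha r_\alpha=\infty$ there.

**Theorem C (optimality).**

*(a) For every $p>1$ and $N\ge2$ there is $F\in GL_N(\mathbb C)$ such that $U_F^+$ satisfies $\sum_\alpha r_\alpha^p<\infty$, but $P=\mathbb C1$ and the inclusion is not quasi-split.*

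*(b) There is a compact quantum group with abelian $\mathscr C$ such that $\sum_\alpha r_\alpha^p<\infty$ for all $p>1$, but the inclusion is not quasi-split.*

Thus the exponent $1$ is optimal both for quasi-splitness and for the conclusion $P\not\subseteq\mathscr C$. I do not claim that it is optimal for the narrower statement that an abelian $\mathscr C$ is not a MASA.

## 2. Preliminaries

We use standard facts from [NT, Chapter 1]. Let $h$ be the Haar state and $\Omega$ its GNS vector, and write $\|a\|_2=\|a\Omega\|$. Inner products are linear in the second variable.

Put $\mathcal A=\operatorname{Pol}(\mathbb G)$ and $d_\alpha=\dim_q\alpha$. Let $\mathcal A_\alpha$ be the coefficient space of $\alpha$. Then $\mathcal H$ is the orthogonal sum of the spaces $\mathcal H_\alpha=\mathcal A_\alpha\Omega$.

Choose unitary representatives $u^\alpha$ for which $\rho_\alpha=\operatorname{diag}(\rho_{\alpha,k})_k$. The orthogonality relations read
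$$
h\big((u^\alpha_{kl})^*u^\beta_{k'l'}\big)=\delta_{\alpha\beta}\delta_{kk'}\delta_{ll'}\frac{\rho_{\alpha,k}^{-1}}{d_\alpha},\qquad
h\big(u^\alpha_{kl}(u^\beta_{k'l'})^*\big)=\delta_{\alpha\beta}\delta_{kk'}\delta_{ll'}\frac{\rho_{\alpha,l}}{d_\alpha}. \tag{2.1}
$$
The modular and scaling groups commute, and
$$
\sigma_t(u^\alpha_{kl})=(\rho_{\alpha,k}\rho_{\alpha,l})^{\mathrm it}u^\alpha_{kl},\qquad
\tau_t(u^\alpha_{kl})=(\rho_{\alpha,k}/\rho_{\alpha,l})^{\mathrm it}u^\alpha_{kl}. \tag{2.2}
$$
The matrices $\rho$ respect direct sums and tensor products. The eigenvalues of $\rho_{\bar\alpha}$ are the inverses of those of $\rho_\alpha$.

The irreducible characters are orthonormal and span a $*$-algebra $\mathscr C_0$. The state $h$ is tracial on $\mathscr C_0$, because $h(\chi_\alpha\chi_\beta)=\delta_{\bar\alpha,\beta}$.

For $y\in\mathcal A$, right multiplication $R(y)x\Omega=xy\Omega$ is the bounded operator $J_h\sigma_{-\mathrm i/2}(y^*)J_h$, where $J_h$ is the modular conjugation. Hence $R(\mathcal A)$ is a weakly dense $*$-subalgebra of $M'$, and
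$$
R(y^*)^*=R(\sigma_{-\mathrm i}(y)). \tag{2.3}
$$

Let $I=\{(\alpha,k):\alpha\in\operatorname{Irr}\mathbb G,\ 1\le k\le\dim\alpha\}$. For $i=(\alpha,k)\in I$, write
$$
x_i=u^\alpha_{kk},\qquad \chi_i=\chi_\alpha,\qquad \rho_i=\rho_{\alpha,k},\qquad d_i=d_\alpha.
$$
The index of the trivial representation is denoted by $o$.

## 3. A factorisation criterion and the proof of Theorem A

**Lemma 3.1.** *Let $(J_m,K_m)$ be finitely many pairs of subsets of $I$. Suppose there is a bijection*
$$
\bigsqcup_m J_m\times K_m\longrightarrow I,\qquad (j,k)\longmapsto jk,
$$
*such that $x_{jk}=x_jx_k$ and $\chi_{jk}=\chi_j\chi_k$. Suppose also that, for every $m$,*
$$
\sum_{j\in J_m}\frac{\rho_j}{d_j}<\infty,\qquad \sum_{k\in K_m}\frac{\rho_k^{-1}}{d_k}<\infty.
$$
*Then $\mathscr C\subseteq M$ is quasi-split.*

*Proof.* In $\mathcal H\otimes\mathcal H$, put
$$
\xi_j=\chi_j\Omega\otimes x_j^*\Omega,\qquad \eta_k=\chi_k^*\Omega\otimes x_k\Omega.
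$$
By (2.1), each of these two families is orthogonal, with $\|\xi_j\|^2=\rho_j/d_j$ and $\|\eta_k\|^2=\rho_k^{-1}/d_k$. Therefore
$$
\varphi(X)=\sum_m\Big\langle\sum_{k\in K_m}\eta_k,\ X\sum_{j\in J_m}\xi_j\Big\rangle
$$
defines a normal functional on $\mathscr C\,\bar\otimes\,M'$.

For $a\in\mathscr C_0$ and $y\in\mathcal A$, traciality on $\mathscr C_0$ gives
$$
\langle\eta_k,(a\otimes R(y))\xi_j\rangle=h(\chi_ka\chi_j)\,h(x_k^*x_j^*y)=h(\chi_{jk}a)\,h(x_{jk}^*y).
$$
Only finitely many of these terms are non-zero. Since $a=\sum_\alpha h(\chi_\alpha a)\chi_\alpha^*$, summing them yields
$$
\varphi(a\otimes R(y))=\sum_\alpha h(\chi_\alpha a)h(\chi_\alpha^*y)=h(ay)=\langle\Omega,aR(y)\Omega\rangle.
$$

Thus $\varphi=\langle\Omega,\pi_0(\cdot)\Omega\rangle$ on the weakly dense $*$-algebra $\mathcal D=\mathscr C_0\odot R(\mathcal A)$, where $\pi_0$ is the multiplication representation. By Kaplansky's density theorem, $\varphi$ is positive. Its GNS representation is normal, and its GNS vector is cyclic for $\mathcal D$. As $\Omega$ is cyclic for $\pi_0$, the restriction of this representation to $\mathcal D$ is unitarily equivalent to $\pi_0$.

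So $\pi_0$ extends to a normal representation $\pi$ of $\mathscr C\,\bar\otimes\,M'$. By normality in each variable, $\pi(a\otimes b)=ab$ for all $a\in\mathscr C$ and $b\in M'$. ∎

**Proof of Theorem A(a).** Apply Lemma 3.1 to the two rectangles
$$
\{j:\rho_j\le1\}\times\{o\},\qquad \{o\}\times\{k:\rho_k>1\},
$$
with $jo=j$ and $ok=k$. The required summability is exactly (1.1). ∎

**Proof of Theorem A(b).** We adapt the scaling-group argument of [KW, §3]. Suppose that $P\subseteq\mathscr C$. Then $P$ is abelian, so $\pi(\mathscr C\,\bar\otimes\,M')=P'$ is of type I.

Let $f$ be the central projection for which $M'(1-f)$ is of type I and $M'f$ has no type I summand. Then $\mathscr C\,\bar\otimes\,M'f$ has no type I summand [T, Theorem V.2.30]. A normal quotient is isomorphic to a direct summand, so $f=\pi(1\otimes f)=0$. Hence $M'$ and $M$ are of type I.

Each $\tau_t$ fixes $\mathscr C$ pointwise, and $Z(M)\subseteq P\subseteq\mathscr C$. An automorphism of a type I algebra that fixes the centre pointwise is inner. Thus $\tau_t=\operatorname{Ad}v_t$ for a unitary $v_t\in M$.

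Every unitary of $M$ implementing $\tau_t$ belongs to $P$, and hence to $\mathscr C$. This applies to $\sigma_s(v_t)$ for every $s$, because $\sigma$ and $\tau$ commute. Write $v_t\Omega=\sum_\alpha c_\alpha\chi_\alpha\Omega$. The $\mathcal H_\alpha$-component of $\sigma_s(v_t)\Omega$ is
$$
c_\alpha\sum_k\rho_{\alpha,k}^{2\mathrm is}u^\alpha_{kk}\Omega,
$$
and it must be a multiple of $\chi_\alpha\Omega$ for every $s$. So $c_\alpha\ne0$ forces $\rho_\alpha$ to be scalar, and hence equal to $1$.

By (1.1), only finitely many $\alpha$ have $\rho_\alpha=1$. All the $v_t$ therefore lie in one finite-dimensional space, and the $\tau_t$ span a finite-dimensional space of linear maps on $M$. By (2.2) and linear independence of the characters of $\mathbb R$, the ratios $\rho_{\alpha,k}/\rho_{\alpha,l}$ take only finitely many values.

Since $\operatorname{Irr}\mathbb G$ is infinite, some $\alpha$ has $\rho_\alpha\neq1$, so that $\|\rho_\alpha\|>1$. For each $n$, some irreducible $\beta\subseteq\alpha^{\otimes n}$ has $\|\rho_\beta\|=\|\rho_\alpha\|^n$. The matrix $\rho_\beta$ also has an eigenvalue at most $1$. The ratios are thus unbounded, a contradiction. ∎

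## 4. Words and paths for $U_F^+$

In §§4–6 we take $\mathbb G=U_F^+$. We use the following published results.

- By [Ba, Théorème 1], the irreducible representations are indexed by words in the letters $+$ and $-$. The word $+$ is the fundamental representation, of dimension $N$ and quantum dimension $d$. Conjugation reverses a word and exchanges the letters. The fusion rules are
$$
v\otimes w\cong\bigoplus_{v=ac,\ w=\bar cb}ab. \tag{4.1}
$$
The character $\chi_+$ is circular and generates $\mathscr C$, so $\mathscr C\cong L(\mathbb F_2)$.
- By Vaes's appendix to [DFY] (Theorem 33), $M$ is a type III factor whenever $d>N$.

A *block* is a non-empty alternating word. By (4.1) and induction, a block of length $n$ has dimension $D_n(N)$ and quantum dimension $D_n(d)$.

As in [KW, §4.4], cut a word between every two equal consecutive letters. This writes it uniquely as $w=b_1\cdots b_m$, where each block ends with the first letter of the next. By (4.1) we may choose $u^w=u^{b_1}\otimes\cdots\otimes u^{b_m}$, with the product basis.

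With this choice, $I$ is a set of paths in a directed graph. The vertices are $+$ and $-$. The edges are the pairs $e=(b,k)\in I$ with $b$ a block, directed from the first letter of $b$ to its last letter. The set $I$ consists of all non-empty finite paths and one empty path $o$. Each of $x_i,\chi_i,\rho_i,d_i$ is multiplicative under concatenation of paths.

Exactly one block of each length begins with a given letter $\epsilon$, and exactly one ends with it. Consequently
$$
\sum_{e\text{ starts at }\epsilon}d_e^{-1}=\sum_{e\text{ ends at }\epsilon}d_e^{-1}=S. \tag{4.2}
$$

Let $W^{\epsilon\delta}$ be the set of non-empty words with first letter $\epsilon$ and last letter $\delta$. Let $W_n^{\epsilon\delta}$ consist of those of length $n$. Put $\mathcal H^{\epsilon\delta}=\bigoplus_{w\in W^{\epsilon\delta}}\mathcal H_w$, so that
$$
\mathcal H=\mathbb C\Omega\oplus\mathcal H^{++}\oplus\mathcal H^{+-}\oplus\mathcal H^{-+}\oplus\mathcal H^{--}.
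$$

If $v$ ends with the first letter of $w$, then $u^{vw}=u^v\otimes u^w$. By (2.1), in this case
$$
\text{multiplication }\mathcal A_v\otimes\mathcal A_w\to\mathcal A_{vw}\text{ is unitary for the }L^2\text{-norms}. \tag{4.3}
$$
Now let $v$ end with $\epsilon$, let $v'$ begin with $\delta$, and take $a\in\mathcal A_v$ and $a'\in\mathcal A_{v'}$. Applying (4.3) twice gives
$$
\begin{aligned}
aR(a')\mathcal H_w&\subseteq\mathcal H_{vwv'} &&(w\in W^{\epsilon\delta}),\\
\|aR(a')\xi\|&=\|a\|_2\|a'\|_2\|\xi\| &&(\xi\in\mathcal H^{\epsilon\delta}).
\end{aligned} \tag{4.4}
$$

## 5. The split phase: proof of Theorem B(a)

Assume $S\le1$. In particular, $d>N$. We regard the partial sums of $\log\rho_e$ along a path as a random walk, and cut the path at its first minimum. This is the decomposition underlying the classical Wiener–Hopf factorisation [F, Chapter XII].

**Factorisation.** Define two sets of paths, both containing $o$:
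$$
\begin{aligned}
J&=\{j:\text{every non-empty suffix }i\text{ of }j\text{ has }\rho_i<1\},\\
K&=\{k:\text{every non-empty prefix }i\text{ of }k\text{ has }\rho_i\ge1\}.
\end{aligned}
$$
Prefixes and suffixes consist of whole edges, and may be the whole path.

For a path $e_1\cdots e_m$, put $\lambda_l=\rho_{e_1}\cdots\rho_{e_l}$ for $0\le l\le m$. The conditions $e_1\cdots e_l\in J$ and $e_{l+1}\cdots e_m\in K$ hold together exactly when $l$ is the first index minimising $\lambda_l$. Thus every path factors uniquely as $jk$ with $j\in J$ and $k\in K$.

Let $J_\epsilon$ consist of the non-empty paths of $J$ ending at $\epsilon$, and $K_\epsilon$ of the non-empty paths of $K$ starting at $\epsilon$. Concatenation is a bijection
$$
(J_+\times K_+)\sqcup(J_-\times K_-)\sqcup(J\times\{o\})\sqcup\big(\{o\}\times(K\setminus\{o\})\big)\longrightarrow I.
$$
We check the summability hypotheses of Lemma 3.1.

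**A Kraft inequality.** Let $E$ be a set of non-empty paths starting at one vertex, none of which is a proper prefix of another. Then
$$
\sum_{i\in E}d_i^{-1}\le1. \tag{5.1}
$$
Indeed, by (4.2) there is a Markov chain that follows an outgoing edge $e$ with probability $d_e^{-1}$ and stops with probability $1-S$. The events that its trajectory begins with $i$, for $i\in E$, are disjoint and have probabilities $d_i^{-1}$.

Reversing the edges and using (4.2) again, (5.1) also holds for paths ending at one vertex, none of which is a proper suffix of another.

**The sum over $J$.** Let $X$ be the set of paths $i$ with $\rho_i<1$ that have no shorter prefix with this property. By (5.1), and since every such $\rho_i$ is strictly less than $1$,
$$
\theta:=\max_{\epsilon=\pm}\ \sum_{i\in X,\ i\text{ starts at }\epsilon}\frac{\rho_i}{d_i}<1.
$$
Every non-empty $j\in J$ has a prefix in $X$, and deleting that prefix leaves an element of $J$. So $j$ is a concatenation of elements of $X$, and
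$$
\sum_{j\in J}\frac{\rho_j}{d_j}\le1+2\sum_{m\ge1}\theta^m<\infty.
$$

**The sum over $K$.** Let $Y$ be the set of non-empty paths $i$ with $\rho_i\ge1$ that have no shorter non-empty suffix with this property. For each letter $\epsilon$ we have $\operatorname{Tr}\rho_\epsilon=d>N$. Hence $Y$ contains a one-edge path $e=(\epsilon,k)$ ending at $\epsilon$ with $\rho_e>1$. The suffix version of (5.1) therefore gives
$$
\theta':=\max_{\epsilon=\pm}\ \sum_{i\in Y,\ i\text{ ends at }\epsilon}\frac{\rho_i^{-1}}{d_i}<1.
$$
Every non-empty $k\in K$ has a suffix in $Y$, and deleting that suffix leaves an element of $K$. Hence
$$
\sum_{k\in K}\frac{\rho_k^{-1}}{d_k}\le1+2\sum_{m\ge1}(\theta')^m<\infty.
$$
By Lemma 3.1, the inclusion is quasi-split.

**The relative commutant.** The algebra $\mathscr C\,\bar\otimes\,M'$ is a type III factor. Any two of its unital normal representations on non-zero separable Hilbert spaces are unitarily equivalent [T, §V.3]. So there is a unitary $U:\mathcal H\to L^2(\mathscr C)\otimes\mathcal H$ with
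$$
UabU^*=a\otimes b\qquad(a\in\mathscr C,\ b\in M').
$$
The type I factor $U^*(B(L^2(\mathscr C))\otimes1)U$ contains $\mathscr C$ and commutes with $M'$, so the inclusion is split. Taking commutants gives
$$
P\cong\mathscr C^{\mathrm{op}}\,\bar\otimes\,M\cong L(\mathbb F_2)\,\bar\otimes\,M.\qquad∎
$$

## 6. The irreducible phase: proof of Theorem B(b)

Assume $S>1$, allowing $S=\infty$. Let $m_w(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $\rho_w$.

**Lemma 6.1.** *There is $L\geq 1$ such that*
$$
Z:=\sum_{w\in W_L^{++}}\frac{m_w(1)}{d_w}>1.
$$

*Proof.* Choose $\ell$ with $s:=\sum_{n=1}^{\ell}D_n(N)/D_n(d)>1$. Give a path $i$ the weight $d_i^{-1}$. The paths starting at $+$ that have $m$ edges, all with blocks of length at most $\ell$, have total weight $s^m$.

Classify these paths by their final vertex $\delta$, the length $n\le m\ell$ of their word, and the value $\lambda=\rho_i$. A word is a subrepresentation of the tensor product of its letters. So $\lambda$ has the form $\prod_{k=1}^N\rho_{+,k}^{\,n_k}$ with integers $|n_k|\le m\ell$. There are therefore at most $2m\ell(2m\ell+1)^N$ classes.

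As $s^m$ grows exponentially, for large $m$ some class has weight greater than $d^2-1$. For the corresponding $\delta,n,\lambda$,
$$
\mu:=\sum_{w\in W_n^{+\delta}}\frac{m_w(\lambda)}{d_w}>d^2-1.
$$

Each two-letter block $\epsilon\bar\epsilon$ has quantum dimension $d^2-1$. Its $\rho$-matrix has the eigenvalue $1$, because $\epsilon\otimes\bar\epsilon\cong\mathbf 1\oplus\epsilon\bar\epsilon$ and $\rho_\epsilon\otimes\rho_{\bar\epsilon}$ has that eigenvalue at least $N\ge2$ times.

For $v,w\in W_n^{+\delta}$, consider the word
$$
v\,(\delta\bar\delta)\,\bar w\,({-}{+})\in W_{2n+4}^{++}.
$$
Different pairs give different words. The letters agree at each of the three junctions, so this representation is the tensor product of the four displayed factors. Its quantum dimension is $d_vd_w(d^2-1)^2$. Its $\rho$-matrix has the eigenvalue $1$ at least $m_v(\lambda)m_w(\lambda)$ times. For $L=2n+4$ we obtain $Z\ge\mu^2/(d^2-1)^2>1$. ∎

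Fix $z\in P$. We prove in three steps that $z$ is scalar. The first uses an averaging operator, in the tradition of the conjugation arguments in [Ba] and in Vaes's appendix to [DFY].

**Step 1. There is $\zeta\in\Omega+\mathcal H^{+-}$ with $z\zeta\perp\mathcal H^{-+}$.**

For $w\in W_L^{++}$, put
$$
y_w=\sum_{k:\ \rho_{w,k}=1}u^w_{kk}.
$$
This element is $\sigma$-invariant. By (2.1),
$$
\|y_w\|_2^2=\|y_w^*\|_2^2=h(\chi_wy_w^*)=\frac{m_w(1)}{d_w}. \tag{6.1}
$$
Define
$$
T=\frac1Z\sum_{w\in W_L^{++}}\chi_wR(y_w^*)\in\mathscr C\vee M'.
$$
By (2.3), $T^*=Z^{-1}\sum_w\chi_{\bar w}R(y_w)$. Note that $\bar w\in W_L^{--}$ and $y_w^*\in\mathcal A_{\bar w}$.

For $v\in W^{+-}$, the summand $\chi_wR(y_w^*)$ maps $\mathcal H_v$ into $\mathcal H_{wv\bar w}\subseteq\mathcal H^{+-}$. The words $w$ all have the same length, so different summands have orthogonal ranges on $\mathcal H^{+-}$. By (4.4) and (6.1),
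$$
T\mathcal H^{+-}\subseteq\mathcal H^{+-},\qquad \|T\xi\|=Z^{-1/2}\|\xi\|\quad(\xi\in\mathcal H^{+-}). \tag{6.2}
$$
The same argument with the words $\bar wvw$, for $v\in W^{-+}$, gives
$$
T^*\mathcal H^{-+}\subseteq\mathcal H^{-+},\qquad \|T^*\xi\|=Z^{-1/2}\|\xi\|\quad(\xi\in\mathcal H^{-+}). \tag{6.3}
$$

By (4.1), the non-trivial components of $w\otimes\bar w$ are the words $c\bar c$ with $c$ a non-empty initial subword of $w$. They all lie in $W^{+-}$. Together with (6.1), this shows that $T\Omega=\Omega+\eta$ for some $\eta\in\mathcal H^{+-}$.

By (6.2), we may define
$$
\zeta^\circ=\sum_{k\ge0}T^k\eta\in\mathcal H^{+-},\qquad \zeta=\Omega+\zeta^\circ.
$$
Then $T\zeta=\zeta$. Since $z$ commutes with $T$, also $Tz\zeta=z\zeta$. For $\xi\in\mathcal H^{-+}$, (6.3) now gives
$$
\langle\xi,z\zeta\rangle=\langle (T^*)^k\xi,z\zeta\rangle\longrightarrow0\qquad(k\to\infty).
$$

**Step 2. The vector $z\Omega$ is orthogonal to $\mathcal H^{-+}$ and to $\mathcal H^{+-}$.**

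Let $a_n$ be the character of the block of length $2n+1$ in $W^{++}$. Let $g_k$ be the character of $({+}{-})^k$, with $g_0=1$. For $n\ge1$, the fusion rules give
$$
a_na_n^*=\sum_{k=0}^{2n+1}g_k,\qquad a_na_{n-1}^*=\sum_{k=1}^{2n}g_k.
$$
Put $V_n=a_nR(a_n^*-a_{n-1}^*)\in\mathscr C\vee M'$. Then
$$
V_n\zeta=\Omega+g_{2n+1}\Omega+V_n\zeta^\circ.
$$
By (4.4), $V_n\zeta^\circ$ has norm at most $2\|\zeta^\circ\|$ and is supported on words of length at least $4n$. The vectors $g_{2n+1}\Omega$ are orthonormal. Hence $V_n\zeta\to\Omega$ weakly.

By (2.3), $V_n^*=a_n^*R(\sigma_{-\mathrm i}(a_n-a_{n-1}))$. Since $\sigma_{-\mathrm i}$ preserves coefficient spaces, (4.4) shows that $V_n^*$ preserves $\mathcal H^{-+}$. For $\xi\in\mathcal H^{-+}$, Step 1 yields
$$
\langle\xi,z\Omega\rangle=\lim_n\langle\xi,zV_n\zeta\rangle=\lim_n\langle V_n^*\xi,z\zeta\rangle=0.
$$
Lemma 6.1 and the arguments above remain valid with the two letters exchanged. So $z\Omega\perp\mathcal H^{+-}$ as well.

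**Step 3. The element $z$ is scalar.**

Subtracting $h(z)1$, we may assume $h(z)=0$. By Step 2,
$$
z\Omega=\sum_{n\ge1}(z_n^++z_n^-)\Omega,\qquad z_n^\epsilon\in\bigoplus_{w\in W_n^{\epsilon\epsilon}}\mathcal A_w.
$$
Commutation with $\chi_+$ gives
$$
\chi_+z\Omega=R(\chi_+)z\Omega. \tag{6.4}
$$
Every non-empty word occurring in $\chi_+z_n^-$ ends with $-$. Every non-empty word occurring in $z_n^-\chi_+$ begins with $-$. The elements $\chi_+z_n^+$ and $z_n^+\chi_+$ are supported on $W_{n+1}^{++}$.

Comparing the components of (6.4) on $W_{n+1}^{++}$ therefore gives $\chi_+z_n^+=z_n^+\chi_+$. In particular, $\chi_+^nz_n^+=z_n^+\chi_+^n$.

By (4.3), multiplication is injective on the tensor square of $\bigoplus_{w\in W_n^{++}}\mathcal A_w$. Thus $\chi_+^n\otimes z_n^+=z_n^+\otimes\chi_+^n$, so $z_n^+=c_n^+\chi_+^n$ for a scalar $c_n^+$. Symmetrically, $z_n^-=c_n^-\chi_-^n$.

The right side of (6.4) has no component in $\mathcal H^{+-}$. The component of the left side there is $\sum_nc_n^-\chi_{+(-)^n}\Omega$. Hence all $c_n^-$ vanish. Symmetrically, all $c_n^+$ vanish, and $z=0$.

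This proves $P=\mathbb C1$, or equivalently $\mathscr C\vee M'=B(\mathcal H)$. Since $\mathscr C$ is of type $\mathrm{II}_1$, the algebra $\mathscr C\,\bar\otimes\,M'$ has no type I summand. It cannot have $B(\mathcal H)$ as a normal quotient, so the inclusion is not quasi-split. ∎

## 7. The threshold and the proof of Theorem C

Fix $N\ge2$. For $p\ge1$ and $d\ge N$, put
$$
S_p(d)=\sum_{n\ge1}\Big(\frac{D_n(N)}{D_n(d)}\Big)^p.
$$
Every $d\ge N$ arises from some $F$, for example one of the form $\operatorname{diag}(t,1,\dots,1)$. The block decomposition gives
$$
\sum_{w\in\operatorname{Irr}U_F^+}r_w^p=1+2\sum_{m\ge1}S_p(d)^m. \tag{7.1}
$$

The polynomial $D_n$ is monic. Its zeros $2\cos\frac{k\pi}{n+1}$, for $1\le k\le n$, are symmetric about $0$ and lie in $(-2,2)$. Thus $D_n(t)/t^n$ is positive, non-decreasing and at most $1$ on $[2,\infty)$. The recurrence also gives $D_{n+1}(t)\ge(t-1)D_n(t)$ there, by induction. Hence
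$$
\Big(\frac{N-1}{d}\Big)^n\le\frac{D_n(N)}{D_n(d)}\le\Big(\frac Nd\Big)^n.
$$

It follows that $S_p$ is finite, continuous and strictly decreasing on $(N,\infty)$, and tends to $0$ at infinity. By monotone convergence, it tends to $\infty$ as $d\downarrow N$. So there is a unique $d_*=d_*(N)>N$ with $S_1(d_*)=1$. The displayed bounds give $2N-2\le d_*\le2N$.

**Proof of Theorem C(a).** For $p>1$ we have $S_p(d_*)<S_1(d_*)=1$. For $d$ slightly smaller than $d_*$, therefore, $S_p(d)<1<S_1(d)$. Apply (7.1) and Theorem B(b). ∎

**Proof of Theorem C(b).** Let $q_j=(j+1)^{-1/2}$ and
$$
\mathbb G=\prod_{j\ge1}SO_{q_j}(3).
$$
Its Haar state is the product state. Its irreducible representations are the exterior tensor products with almost all factors trivial; see [KS, §3]. The fusion rules are commutative, so $\mathscr C$ is abelian.

The spin $n$ representation of $SO_q(3)$, for $n=0,1,\dots$, has $\rho$-eigenvalues $q^{2k}$ with $-n\le k\le n$. Its ratio $r$ is therefore at most $(2n+1)q^{2n}$. Since $q_j^2\le1/2$, for each $p>1$ there is a constant $C_p$ with
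$$
\sum_\alpha r_\alpha^p\le\prod_{j\ge1}(1+C_pq_j^{2p})<\infty.
$$

To rule out quasi-splitness we use a second-moment argument, as in the classical theory of singular product measures. Let $\kappa_j$ be the spin $1$ character of the $j$-th factor. Let $y_j$ be its diagonal coefficient with $\rho$-eigenvalue $1$. This is the $\sigma$-invariant component of the self-adjoint element $\kappa_j$, so $y_j$ and $R(y_j)$ are self-adjoint. By (2.1),
$$
t_j:=\|y_j\|_2^2=h(\kappa_jy_j)=(q_j^{-2}+1+q_j^2)^{-1}\ge q_j^2/3.
$$
Thus $s_n=\sum_{j\le n}t_j\to\infty$. Define self-adjoint elements
$$
Q_n=\frac1{s_n}\sum_{j\le n}\kappa_j\otimes R(y_j)\in\mathscr C\,\bar\otimes\,M'.
$$
By orthogonality, $\|Q_n(\Omega\otimes\Omega)\|^2=1/s_n\to0$.

Suppose that multiplication extends to a normal representation $\pi$. The elements $\kappa_jy_j-t_j1$ are centred and lie in different tensor factors, so they are orthogonal. Since $\|\kappa_j\|\le3$,
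$$
\|\pi(Q_n)\Omega-\Omega\|^2=\frac1{s_n^2}\sum_{j\le n}\|\kappa_jy_j-t_j1\|_2^2\le\frac9{s_n}\longrightarrow0.
$$

Let $f(t)=\min(|t|,1)$. Then $f(Q_n)(\Omega\otimes\Omega)\to0$. The vector $\Omega\otimes\Omega$ is separating for $\mathscr C\,\bar\otimes\,M'$, so the bounded sequence $f(Q_n)$ tends to $0$ strongly.

On the other hand, $|f(t)-1|\le|t-1|$, so $\pi(f(Q_n))\Omega=f(\pi(Q_n))\Omega\to\Omega$. This contradicts the normality of $\pi$. ∎
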